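# Complexity as the information conserved by glassy dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complexity of a mean field glass is usually found by counting metastable (TAP) states. Here it is obtained from the dynamics, as the mutual information between the configurations at times $0$ and $t$. We consider equilibrium Langevin dynamics of a spherical spin glass with any finite mixture of interactions, at any temperature and field. We prove that the information per spin converges, for $N\to\infty$ and then $t\to\infty$, to an explicit Maxwell area. No assumption on the pattern of replica symmetry breaking is made. In the $p$-spin model the information jumps at the dynamical transition from zero to the value calculated by Nieuwenhuizen. It then decreases on cooling, and it vanishes at and below the static transition.

---

A liquid that turns into a glass stops exploring its phase space. It stays in one ergodic component, whose entropy $\overline S$ is smaller than the equilibrium entropy $S$. The difference is known as the information entropy or complexity [1,2]. The name suggests that it measures the information about the initial configuration that thermal noise fails to erase. In practice one counts stationary points of a TAP free energy, and assumes that each of them describes a component which the dynamics fills but does not leave.

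Nieuwenhuizen [3] took this route for the spherical $p$-spin model, building on Refs. [4–6]. At the dynamical transition temperature $T_c$, in zero field, he found the entropy loss

$$\mathcal I_c=N\Big(\frac12\log(p-1)+\frac2p-1\Big).\tag{1}$$

He also argued that the complexity of the marginal states grows on cooling. Replica methods predict the equilibrium complexity at other temperatures and in other models [7]. Biroli and Kurchan related the number of states to the trace of the evolution operator [8]. Closest to our point of view is the proposal of Fraenkel, Kurchan and Levine to define the complexity as the information shared by successive snapshots [9].

Rigorous work has counted critical points [10]. It has shown that the free energy or the Gibbs measure splits into exponentially many pieces, for large $p$ or in a range above the static transition $T_g$ [11,12]. Such statements depend on how the pieces are defined: for $p=3$ the definition of Ref. [11] gives no splitting at $T_c$ [13], although (1) is positive. The correlation function for Gibbs initial conditions has been derived in the replica symmetric phase and in generic one step phases [14]. None of these results determines the entropy of the region that the dynamics actually fills.

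We determine this entropy for all mixtures, temperatures and fields. In the paramagnet the answer agrees with the replica prediction [6,7]. What is new is the proof that it is the information retained by the dynamics, and that one formula holds in every phase, including marginal ones.

For $N$ spins on the sphere $|x|^2=N$ we put $R(x,x')=x\cdot x'/N$ and consider

$$U(x)=-\beta\mathcal H(x)=\sum_{p\ge2}\gamma_pN^{(1-p)/2}\sum_{i_1,\dots,i_p}G_{i_1\dots i_p}x_{i_1}\cdots x_{i_p}+h\sum_ix_i .\tag{2}$$

Finitely many $\gamma_p$ are nonzero, and the couplings $G$ are independent standard Gaussians. We write the first term as $\langle G,\phi(x)\rangle$, so that

$$\langle\phi(x),\phi(x')\rangle=N\xi(R(x,x')),\qquad \xi(r)=\sum_p\gamma_p^2r^p .$$

The model of Ref. [3] has $\xi(r)=\beta^2J^2r^p/2$ and $h=\beta H$. As is usual in rigorous work, we keep the terms with repeated indices.

Densities and entropies are taken relative to the uniform probability measure $\lambda$. The Gibbs density is $\pi=e^U/Z$. Let $\sigma_t$ be the Langevin process on the sphere with generator $\Delta+\nabla U\cdot\nabla$, started from $\pi$. Its transition density is $w_t(x,x')=k_t(x,x')\pi(x')$, with $k_t$ symmetric. For given couplings we define

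$$S=-\mathbb E[\log\pi(\sigma_0)\,|\,G],\qquad \overline S(t)=-\mathbb E[\log w_t(\sigma_0,\sigma_t)\,|\,G],\qquad \mathcal I(t)=S-\overline S(t).\tag{3}$$

Thus $\mathcal I(t)=\mathbb E[\log k_t(\sigma_0,\sigma_t)|G]$ is the mutual information of $\sigma_0$ and $\sigma_t$. Equivalently, $T\mathcal I(t)$ is the mean excess free energy of a system released from an equilibrium configuration a time $t$ earlier. It decreases according to

$$-\dot{\mathcal I}(t)=\mathbb E\big[\,|\nabla\log k_t(\sigma_0,\sigma_t)|^2\,\big|\,G\big],\tag{4}$$

where the gradient may act on either argument.

From the statics we use the Crisanti–Sommers formula [4], proved in Refs. [15]. It states that $N^{-1}\log Z$ converges in probability to the minimum of

$$\mathcal P(\zeta)=\frac12\Big[\int_0^1\theta(r)\zeta(r)\,dr+\int_0^{q_s}\frac{dr}{\hat\zeta(r)}+\log(1-q_s)\Big].\tag{5}$$

Here $\theta=\xi'+h^2$ and $\hat\zeta(r)=\int_r^1\zeta$, and $\zeta$ is the distribution function of a probability measure on $[0,1)$ whose support has a largest point $q_s<1$. The minimizer is unique. It is characterized by being supported on the maxima of

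$$\Psi(r)=\int_0^r\Phi,\qquad \Phi(r)=\theta(r)-\int_0^r\hat\zeta^{-2}.$$

From now on $\zeta$ is this minimizer, so $q_s$ is the static Edwards–Anderson parameter. We introduce

$$g(r)=\frac1{1-r}-\xi'(r),\qquad \Theta(r)=\xi(1)-\xi(r)-(1-r)\xi'(r),\qquad s(r)=\frac12\log(1-r)-\frac12\Theta(r).\tag{6}$$

The function $s$ is the TAP entropy at self-overlap $r$. Let $q_d$ be the largest solution in $[0,1)$ of $g(q_d)=g(q_s)$.

**Theorem.** *For every $\xi$ and $h$,*

$$\lim_{t\to\infty}\limsup_{N\to\infty}\ \mathbb E\Big|\frac1N\log k_t(\sigma_0,\sigma_t)-\Sigma\Big|=0,\tag{7}$$

*where*

$$\Sigma=s(q_s)-s(q_d)=\frac12\int_{q_s}^{q_d}\big[g(r)-g(q_s)\big]\,dr .\tag{8}$$

*In the same sense $\mathcal I(t)/N\to\Sigma$ and $\overline S(t)/N\to s(q_d)$.*

The two forms of $\Sigma$ agree because $s'=-(1-r)g'/2$. Since $\Phi(r)=g(q_s)-g(r)$ for $r\ge q_s$, we also have $2\Sigma=\Psi(q_s)-\Psi(q_d)\ge0$.

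The proof first finds the correlation function, eq. (17). A first moment estimate then gives the lower bound (22). The upper bound (30) is the main step. It amounts to showing that the dynamics has no hidden slow variables of extensive entropy. Throughout, $X\simeq Y$ means that $X-Y\to0$ in probability as $N\to\infty$ at fixed times. The letter $c$ denotes constants independent of $N$, and $\partial$ is the derivative in $\mathbb R^N$.

We begin with two static averages. The limit of $N^{-1}\log Z$ is convex in $(\gamma_p,h)$. It is touched from above by the smooth function obtained by keeping $\zeta$ fixed in (5), so it is differentiable. The usual convexity argument then shows that each term of $U(\sigma_0)/N$ converges in probability to the corresponding derivative, $\gamma_p\partial_{\gamma_p}\mathcal P$ or $h\partial_h\mathcal P$. Hence

$$U(\sigma_0)/N\simeq\int_0^1\theta\zeta\,dr,\qquad R(\sigma_0,\partial U(\sigma_0))\simeq\theta(1)-\int r\theta(r)\,d\zeta(r).$$

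On the support of $\zeta$ the function $\Psi$ is constant and $\Phi=0$. At $r=0$ the latter follows from $\Phi(0)\ge0$. Therefore $\int_0^{q_s}\Phi\zeta\,dr=0$, which reads

$$\int_0^{q_s}\theta\zeta\,dr=\int_0^{q_s}\hat\zeta^{-1}dr-(1-q_s)\theta(q_s).$$

Likewise,

$$\int r\theta\,d\zeta=\int_0^{q_s}\frac{1-r\zeta-\hat\zeta}{\hat\zeta^2}\,dr=\theta(q_s)-\frac{q_s}{1-q_s}.$$

Substitution gives

$$N^{-1}\log\pi(\sigma_0)\simeq-s(q_s),\qquad R(\sigma_0,\partial U(\sigma_0))\simeq\xi'(1)+g(q_s)-1 .\tag{9}$$

To treat marginal states we need a slightly larger family of models. Fix $\tau\ge0$, draw $\sigma_0$ from $\pi$, and set $y=\tau\sigma_0+\sqrt\tau z$ with $z$ a standard Gaussian vector. This is the field used in stochastic localization [16]. Given $(G,y)$, the density of $\sigma_0$ is $\pi^\tau\propto e^{U^\tau}$, with $U^\tau=U+y\cdot x$. The dynamics driven by $U^\tau$ is therefore again stationary and reversible. We use the same symbols for it, adding a superscript $\tau$ when needed, but $Z$ always denotes the partition function without $y$.

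The equation of motion is $d\sigma=b(\sigma)dt+dM$, where

$$b(x)=\partial U^\tau(x)-\big(\rho(x)+1-\tfrac1N\big)x,\qquad \rho(x)=R(x,\partial U^\tau(x)),\qquad dM=\sqrt2\,\big(1-\tfrac1N\sigma\sigma^{\mathsf T}\big)dB .$$

By (9) and stationarity, $\rho(\sigma_t)\simeq\xi'(1)+\mu-1$, with $\mu=g(q_s)+\tau$.

Let $K$ be one plus $N^{-1/2}$ times the sum of the norm of the total field and the injective norms of the coupling tensors. A net argument and Gaussian concentration give a constant $K_0$ such that the event $E=\{K\le K_0\}$ obeys $\mathbb E[e^{aK};E^c]\to0$ for every $a$.

On the ball $|x|^2\le N$ the drift $b$ is $cK$-Lipschitz. On the sphere the Bakry–Émery curvature is at least $-\kappa$, with $\kappa=cK$. The semigroup $P_t$ thus satisfies [17]

$$|\nabla P_tf|\le e^{\kappa t}P_t|\nabla f|,\qquad P_tf^2-(P_tf)^2\le2te^{2\kappa t}P_t|\nabla f|^2 .\tag{10}$$

The diameter is $O(\sqrt N)$, so Wang's Harnack inequalities [17] give, for $f>0$,

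$$(P_{1/4}f)^2(x)\le e^{cKN}P_{1/4}f^2(x'),\qquad P_{1/4}\log f(x)\le\log P_{1/4}f(x')+cKN .$$

Integrating the first over $x'$ bounds $k_{1/2}$ from above. The second, with $f=k_{1/4}(x,\cdot)$, bounds it from below. Both bounds persist at later times by the maximum principle. The reverse logarithmic Sobolev inequality [17] implies $|\nabla\log P_{1/2}f|^2\le cK\log(\sup f/\inf f)$. We obtain

$$|\log k_t|\le cKN,\qquad|\nabla\log k_t|\le cK\sqrt N\qquad(t\ge1).\tag{11}$$

The same bounds hold for $\pi$ and $w_t$. They supply all the uniform integrability needed below.

Intensive observables do not change in equilibrium. Indeed, stationarity gives

$$\mathbb E\big[(f(\sigma_u)-f(\sigma_0))^2\,\big|\,G,y\big]\le2u\int|\nabla f|^2\pi^\tau d\lambda ,\tag{12}$$

which is $O(1/N)$ when $f$ has a Lipschitz constant $O(N^{-1/2})$.

Let $F(x,x')$ have such a Lipschitz constant on $E$, and put $\overline F_t(x)=P_t[F(x,\cdot)](x)$. By (10), $F(\sigma_u,\sigma_{u+t})\simeq\overline F_t(\sigma_u)$, and $\overline F_t$ again has a Lipschitz constant $O(N^{-1/2})$. The same argument applies to the reversed path. With (12) we conclude that

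$$F(\sigma_u,\sigma_{u+t})\simeq F(\sigma_{u+t},\sigma_u)\simeq\overline F_t(\sigma_0).\tag{13}$$

On $E$ the errors are $O(N^{-1/2})$ in root mean square, uniformly on bounded time intervals.

Next we look at the couplings as seen from a trajectory. Let $\omega$ consist of $y$ and the path on $[0,\ell]$. By Girsanov's theorem the density of $G$ given $\omega$ is proportional to $e^{-\mathcal V}$, where

$$\mathcal V=\tfrac12|G|^2+\log Z-U(\sigma_0)-\log\mathcal D .$$

Here $\log\mathcal D$, the log-likelihood of the path, is a concave quadratic function of $G$ with Hessian bounded by $c\ell$. Its gradient is

$$A_{[0,\ell]}=\frac12\int_0^\ell\partial\phi(\sigma_u)\,dM_u .$$

Since $\log Z$ is convex in $G$, we have $\nabla_G^2\mathcal V\ge1$ *at every temperature*.

Let $\sigma'$ be a sample from $\pi$, independent of $\omega$ given $G$, so that $\nabla_G\log Z=\mathbb E[\phi(\sigma')|G]$. Suppose that a vector $a=a(\omega)$ satisfies $|a|\le c\sqrt N$ and $\langle a,\phi(\sigma')\rangle/N\simeq0$. Then

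$$N^{-1}\langle a,G\rangle\simeq N^{-1}\langle a,\phi(\sigma_0)+A_{[0,\ell]}\rangle .\tag{14}$$

To see this, note that $\langle a,G-\phi(\sigma_0)-A_{[0,\ell]}\rangle$ is affine in $G$ for given $\omega$. Its conditional variance is $O(N)$ by the Poincaré inequality for $e^{-\mathcal V}$. Because $\mathbb E[\nabla_G\mathcal V|\omega]=0$, its conditional mean is $-\mathbb E[\langle a,\phi(\sigma')\rangle|\omega]$, which is $o(N)$ in $L^1$.

We can now derive the equation for the correlation function. It is of the known mode coupling type [5,14]; we give the derivation because we need it in all phases and for $\tau>0$. Set $C_N(t)=\mathbb E[R(\sigma_0,\sigma_t)|G,y,\sigma_0]$. On $E$ its derivative $\mathbb E[R(\sigma_0,b(\sigma_t))|G,y,\sigma_0]$ is bounded and $\frac12$-Hölder, so $C_N$ is tight in $C^1[0,\ell]$. Eq. (13) gives

$$R(\sigma_u,\sigma_{u'})\simeq C_N(|u-u'|),\qquad R(\sigma_u,b(\sigma_{u'}))\simeq\dot C_N(|u-u'|).$$

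Inserting $dM=d\sigma-b\,du$, we find the fluctuation-dissipation relation

$$\frac{\sigma_t\cdot(M_{u'}-M_u)}{2N}\simeq\int_u^{u'}\chi_t,\qquad\chi_t(u)=-\dot C_N(t-u)\,\mathbf 1_{u<t}.\tag{15}$$

Replacing $A_{[0,\ell]}$ by its Riemann sum with step $\delta$ changes it by a vector of mean square at most $cN\delta$. So the right side of (14) can be evaluated from (15), even when $a$ depends on the whole path.

Take $\ell=t$ and $a=\partial\phi(\sigma_t)e$, with $e=\sigma_0-\sigma_t$. By (12), $R(e,\sigma')\simeq0$, so (14) applies, and the field does not contribute to $R(e,\partial U^\tau(\sigma_t))$. With $D(u)=C_N(t-u)$ we get

$$\begin{aligned}R(e,\partial U^\tau(\sigma_t))&\simeq\xi'(C_N(t))(1-C_N(t))+\int_0^t\big[\xi''(D)(C_N(u)-D)-\xi'(D)\big]\dot D\,du\\&=-\xi'(1)(1-C_N(t))-\int_0^t\xi'(C_N(t-u))\,\dot C_N(u)\,du .\end{aligned}\tag{16}$$

The second line is an integration by parts. We insert this in $\dot C_N(t)\simeq R(\sigma_0,b(\sigma_t))$ and use the value of $\rho$. Every limit point of $C_N$ then solves

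$$\dot C(t)=-1-\int_0^t\big[\mu+\xi'(C(t-u))\big]\dot C(u)\,du,\qquad C(0)=1 .\tag{17}$$

By Gronwall's lemma the solution is unique, so $C_N\to C$ in probability.

We need two properties of $C$; compare Ref. [18]. The spectral theorem shows that $\mathbb EC_N$, and hence $C$, is completely monotone. Thus $C$ decreases to a limit $q\in[0,1)$, with $\dot C<0$ and $\dot C\to0$. Letting $t\to\infty$ in (17) gives $g(q)=\mu$. At finite $t$,

$$0>\dot C(t)\ge-1+[\mu+\xi'(C(t))](1-C(t)),$$

so $g>\mu$ on $(q,1)$. Hence $q$ is the largest root of $g=\mu$. For $\tau=0$ it equals $q_d$.

The second property is that

$$g'(q)>0\quad\Longrightarrow\quad\int_0^\infty[C(t)-q]\,dt<\infty .\tag{18}$$

Let $\tilde f(z)$ and $\tilde n(z)$ be the Laplace transforms of $C-q$ and $\xi'(C)-\xi'(q)$. Eq. (17) becomes $(1-q-z\tilde f)(1+\tilde n)=\tilde f/(1-q)$, so that $\tilde f\le(1-q)^2(1+\tilde n)$. For every $\epsilon>0$ we have $\tilde n\le c_\epsilon+(\xi''(q)+\epsilon)\tilde f$. The condition $g'(q)>0$ means $(1-q)^2\xi''(q)<1$. So $\tilde f$ stays bounded as $z\downarrow0$, which proves (18).

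We turn to the lower bound on the information, for which $\tau=0$ and $q=q_d$. The idea of using many points with equal mutual overlaps is taken from Subag [19]. Fix $n\ge2$ and $\epsilon>0$. For points $x_0,\dots,x_{n-1}$ on the sphere, with mean $\bar x$, put

$$a=\sum_i\phi(x_i)-n\phi(\bar x).$$

Consider the snapshots $x_i=\sigma_{it}$, with $t\ge1$ so large that $C(t/2)-q<\min(\epsilon,1/n)$. By (12) all the $x_i$ have asymptotically the same overlap with $\sigma'$, so (14) applies to $a$.

We evaluate the right side of (14) with (15). The term $\phi(\sigma_u)$ contributes

$$\xi(C(u))+\int_0^u\xi'(C(u-u'))\chi_u(u')\,du'=\xi(1).$$

For $\bar x$, the limiting overlap with any $\sigma_u$ lies in $[0,\bar r]$, with $\bar r=\min(1,q+2/n)$. The response $n^{-1}\sum_i\chi_{it}$ is nonnegative and has integral at most $1-q$. So $\phi(\bar x)$ contributes at most $\xi(\bar r)+(1-q)\xi'(\bar r)$. With probability tending to one, the snapshots therefore lie in the set

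$$\mathcal B=\big\{\,|R(x_i,x_j)-q|\le\epsilon\ \text{ for } i\ne j,\quad\langle a,G\rangle\ge N(n\Theta(q)-c_1)\,\big\},\tag{19}$$

where $c_1$ depends only on $\xi$.

This set is small. When all mutual overlaps equal $q$, the Gram determinant is at most $n(1-q)^{n-1}$, and convexity of $\xi$ gives

$$|a|^2/N=n[\xi(1)-\xi(q)]-n^2\big[\xi(q+\tfrac{1-q}n)-\xi(q)\big]\le n\Theta(q).\tag{20}$$

Under $\lambda^{\otimes n}$ the overlap matrix has density $\det^{(N-n-1)/2}$, up to a factor polynomial in $N$. For fixed points we have $\mathbb P(\langle a,G\rangle\ge v)\le e^{-v+|a|^2/2}$. If $\epsilon$ is small enough, depending on $n$, it follows for large $N$ that

$$\mathbb E\,\lambda^{\otimes n}(\mathcal B)\le e^{N[ns(q)+c_2\log n]},\tag{21}$$

with $c_2$ independent of $n$.

The joint density of the snapshots is $\prod_i\pi(x_i)\prod_{i\ge1}k_t(x_{i-1},x_i)$. By (21), the probability that they lie in $\mathcal B$ while this density is below $e^{-N[ns(q)+c_2\log n+1]}$ is at most $e^{-N}$. By (9), $N^{-1}\log\pi(x_i)\simeq-s(q_s)$. By (11) and (13), the $n-1$ quantities $N^{-1}\log k_t(x_{i-1},x_i)$ are asymptotically equal. Hence for all sufficiently large $t$, with probability tending to one,

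$$N^{-1}\log k_t(\sigma_0,\sigma_t)\ge\Sigma-O(n^{-1}\log n).\tag{22}$$

For the upper bound we must show that the dynamics fills the whole component. We allow $\tau\ge0$, assume for now that $g'(q)>0$, and fix $t\ge3$. The plan is to reveal just enough about the couplings to locate the center of the component. Conditioning on successive gradients in this way goes back to Bolthausen [20].

Let $\tilde\sigma$ be a second trajectory from $\sigma_0$, with independent noise $\tilde B$. By reversibility it can serve as the past of $\sigma$, so $R(\tilde\sigma_u,\sigma_{u'})\simeq C(u+u')$. For large $L$, the average of $\tilde\sigma$ over $[0,L]$ thus has overlap close to $q$ with itself and with every $\sigma_u$. We approximate $\tilde\sigma$ by the Euler scheme

$$x_0=\sigma_0,\qquad x_{j+1}=x_j+\delta\,b(x_j^*)+\sqrt2\,(\tilde B_{(j+1)\delta}-\tilde B_{j\delta}),$$

where $x^*$ is the point of the ball nearest to $x$. The martingale part of $\tilde\sigma_u$ differs from $\sqrt2\tilde B_u$ by a vector of mean square $2u$. Gronwall's lemma therefore bounds the mean square error on $E$ by $c_L(N\delta+1)$. Let $m$ be the average of the $x_j^*$ with $j<L/\delta$. Given $\eta>0$, we can choose $L$ and $\delta$ such that

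$$\limsup_N\ \sup_{u\le t}\ \mathbb E\big[\,|R(m,m)-q|+|R(m,\sigma_u)-q|\,\big]\le\eta .\tag{23}$$

Let $W$ be the list consisting of $\sigma_0$, $y$, the noise increments, the gradients $\partial U(x_j^*)$, and finally $\partial U(m)$ and $U(m)$. Each evaluation point is determined by earlier entries, and each evaluation is affine in $G$. The law of $G$ given $W$ is therefore the restriction of

$$\exp\big[-\tfrac12|G|^2-\log Z+U(\sigma_0)\big]$$

to an affine subspace. Let $\Gamma$ be the orthogonal projection on the directions of that subspace. Then $\Gamma\phi(m)=0$ and $\Gamma\partial\phi(m)=0$.

Write $\mathsf S$ for conditional entropy and $I$ for conditional mutual information. Given $(G,W)$, the density of $\sigma_t$ is still $w_t(\sigma_0,\cdot)$. Hence

$$\mathbb E\overline S(t)=\mathsf S(\sigma_t|W)-I(\sigma_t;G|W)\ \ge\ \mathsf S(\sigma_t|W)-\tfrac12\,\mathbb E\,|\Gamma\nabla_G\log w_t(\sigma_0,\sigma_t)|^2 .\tag{24}$$

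The inequality is the logarithmic Sobolev inequality [17] for the law of $G$ given $W$, whose potential has Hessian at least one. This way of bounding a mutual information is due to Efroimovich and to Aras *et al.* [21]. We shall see that the two terms on the right produce the two terms of $s(q)$.

The first term is fixed by symmetry. Let $\Pi$ project on the span of $(1,\dots,1)$ and the vectors in $W$. Its rank is bounded independently of $N$. By (10), $\Pi\sigma_t$ lies within $O(1)$ in probability of $\Pi\,\mathbb E[\sigma_t|G,W]$. Moreover $|\mathbb E[\sigma_t|G,W]|^2/N\simeq C(2t)$. So for any $r\in(C(2t),1)$ we have $|\Pi\sigma_t|^2\le rN$ with probability tending to one.

Let $\bar w$ be the density of $\sigma_t$ given $W$ and the indicator of $E$. It is invariant under rotations that fix the range of $\Pi$ pointwise, since these preserve $K$ and the conditional law of $G$. On $E$, eq. (11) shows that $\log\bar w$ is bounded by $cN$ and is $c\sqrt N$-Lipschitz.

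Suppose that $|\Pi x|^2\le rN$. The set of $x'$ with $|\Pi x'-\Pi x|\le1$ has measure at least $(1-r)^{N/2}e^{-O(\sqrt N)}$, and each of its points can be rotated to within $O(1)$ of $x$. As $\bar w$ integrates to one,

$$\log\bar w(x)\le-\tfrac N2\log(1-r)+O(\sqrt N).$$

The event $E^c$ contributes at most $o(N)$ to $\mathbb E\log\bar w(\sigma_t)$, by convexity and (11). Conditioning lowers the entropy, so

$$\liminf_NN^{-1}\mathsf S(\sigma_t|W)\ge\tfrac12\log(1-C(2t)).\tag{25}$$

For the second term in (24) we differentiate Girsanov's formula. This gives

$$\nabla_G\log w_t(\sigma_0,\sigma_t)=\mathbb E[A_{[0,t]}\,|\,G,y,\sigma_0,\sigma_t].$$

We split the integral at a time $t'$. Subtracting Itô's formulas for $\phi$ along the path and along its reversal, as in Ref. [22], yields

$$A_{[t',t]}=\phi(\sigma_t)-\phi(\sigma_{t'})+A^{\rm rev}_{[0,t-t']}.$$

Here $A^{\rm rev}$ is the functional $A$ of the reversed path $u\mapsto\sigma_{t-u}$.

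Conditioning on $\sigma_t$ adds to the forward path the drift $2v_u$, where $v_u=\nabla\log k_{t-u}(\cdot,\sigma_t)$ at $\sigma_u$. Conditioning on $\sigma_0$ adds to the reversed path the drift $2v'_u$, where $v'_u=\nabla\log k_u(\sigma_0,\cdot)$ at $\sigma_u$. The remaining martingales have zero conditional mean. Averaging over $t'\in[t/3,2t/3]$, we arrive at the exact identity

$$\nabla_G\log w_t=\mathbb E\Big[\phi(\sigma_t)-\bar\phi+\int_0^t\partial\phi(\sigma_u)\,\bar v_u\,du\ \Big|\ G,y,\sigma_0,\sigma_t\Big].\tag{26}$$

Here $\bar\phi$ is the average of $\phi(\sigma_{t'})$. The vector $\bar v_u$ is a convex combination of $v_u$ and $v'_u$; it equals $v_u$ for $u<t/3$ and $v'_u$ for $u>2t/3$. By (4),

$$\mathbb E\int_0^t|\bar v_u|^2du\le2N\Delta_N(t),\qquad\Delta_N(t)=N^{-1}\,\mathbb E[\mathcal I(t/3)-\mathcal I(t)].\tag{27}$$

Given $(G,y,\sigma_0)$, the list $W$ is independent of the path. We may thus move $\Gamma$ inside the expectation in (26) and apply Jensen's inequality. There are three terms to estimate. In doing so, $o(1)$ denotes errors whose mean absolute value vanishes for $N\to\infty$ followed by $\eta\to0$.

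Since $\Gamma$ annihilates $\phi(m)$ and $\partial\phi(m)$, eq. (23) gives for the first two terms

$$\begin{aligned}|\Gamma\phi(\sigma_t)|^2/N&\le|\phi(\sigma_t)-\phi(m)-\partial\phi(m)(\sigma_t-m)|^2/N=\Theta(q)+o(1),\\|\Gamma\bar\phi|^2/N&\le|\bar\phi-\phi(m)|^2/N=\varepsilon(t)+o(1).\end{aligned}$$

Here $\varepsilon(t)$ is the average of $\xi(C(|u-u'|))-\xi(q)$ over $[t/3,2t/3]^2$. It vanishes as $t\to\infty$.

In the third term we may replace $\partial\phi(\sigma_u)$ by $\partial\phi(\sigma_u)-\partial\phi(m)$. The degree $p$ part of $\partial\phi(x)v$ is a sum of $p$ permutations of $\gamma_pN^{(1-p)/2}v\otimes x^{\otimes(p-1)}$. With $\psi(r)=\sum_pp^2\gamma_p^2r^{p-1}$, the triangle inequality therefore bounds the squared norm of this term by $\iint\bar v_u\cdot\bar v_{u'}\,\mathcal K(u,u')\,du\,du'$, where

$$\begin{aligned}\mathcal K(u,u')&=\psi(R(\sigma_u,\sigma_{u'}))-\psi(R(\sigma_u,m))-\psi(R(m,\sigma_{u'}))+\psi(R(m,m))\\&=\psi(C(|u-u'|))-\psi(q)+o(1).\end{aligned}$$

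By (18), the limiting kernel has operator norm at most

$$\Lambda=2\int_0^\infty[\psi(C(u))-\psi(q)]\,du<\infty,$$

*uniformly in $t$*. The error kernel is bounded, and $|\bar v_u|^2\le cK^2N$ by (11), so the error contributes $N\,o(1)$. Collecting (24)–(27), we have

$$\frac{\mathbb E\overline S(t)}N\ge\frac12\log(1-C(2t))-\frac12\Big[\sqrt{\Theta(q)}+\sqrt{\varepsilon(t)}+\sqrt{2\Lambda\Delta_N(t)}\Big]^2-o(1).\tag{28}$$

Only a finite amount of information per spin can be dissipated. Indeed, for $t_0\ge1$, eq. (11) gives $\sum_{j=1}^n\Delta_N(3^jt_0)\le c$, with $c$ independent of $n$ and $t_0$. For each $N$, one of these $n$ times therefore has $\Delta_N\le c/n$. We use (28) at that time, and recall that $\overline S(t)$ is nondecreasing. Letting $N\to\infty$, then $\eta\to0$, and then $n,t_0\to\infty$, we get

$$\lim_{t\to\infty}\liminf_NN^{-1}\mathbb E\overline S^\tau(t)\ge s(q)\qquad\text{if }g'(q)>0 .\tag{29}$$

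It remains to include marginal plateaus, such as the one at $T_c$. For $\tau>0$ the plateau exceeds $q_d$, and it decreases to $q_d$ as $\tau\downarrow0$. Since $g'$ has finitely many zeros, (29) holds for all small $\tau>0$. We transfer it to $\tau=0$ as follows.

Let $X$ be the position of the unperturbed stationary process at time $-t$, and generate $y$ from $\sigma_0$ as before. Given $(G,X,y)$, the density of $\sigma_0$ is $\nu\propto k^0_t(X,\cdot)\pi^\tau$. Denote relative entropy by $\mathsf D$. Since conditioning lowers the entropy,

$$\mathbb E\,\mathsf D(\nu\|\pi^\tau)\ge\mathbb ES^\tau-\mathbb E\overline S^0(t).$$

Now evolve $\nu$ for a time $u$ with the perturbed dynamics. By convexity, the mean relative entropy becomes at most $\mathbb ES^\tau-\mathbb E\overline S^\tau(u)$. The relative entropy decreases at a rate equal to the relative Fisher information, and by (10) this rate grows by at most a factor $e^{2\kappa u}$. Hence

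$$\mathbb E\overline S^0(t)\ge\mathbb E\overline S^\tau(u)-u\,\mathbb E\big[e^{2\kappa u}\,|\nabla\log k^0_t(X,\cdot)|^2(\sigma_0)\big].$$

By (4) and (11), the average of the last term over $t\in[1,t_1]$ is at most $c_uN/(t_1-1)+o(N)$. We let $N\to\infty$, $t_1\to\infty$, $u\to\infty$ and $\tau\downarrow0$, in this order. This proves (29) at $\tau=0$ without any condition. In view of (9),

$$\lim_{t\to\infty}\limsup_NN^{-1}\,\mathbb E\log k_t(\sigma_0,\sigma_t)\le\Sigma .\tag{30}$$

For any random variable $Y$ one has $\mathbb E|Y-\Sigma|=\mathbb E(Y-\Sigma)+2\,\mathbb E(\Sigma-Y)_+$. So (11), (22) and (30) imply (7). The statements on $\mathcal I$ and $\overline S$ follow from Jensen's inequality and (9). This completes the proof.

Let us return to the model of Ref. [3], with $p\ge3$. Here $r^{p-2}(1-r)^2$ is unimodal, so $g$ is either increasing, or it increases, decreases and increases again. Maximality of $\Psi$ at $q_s$ gives $g'(q_s)\ge0$. Thus $q_d>q_s$ requires $q_s$ to lie on the first increasing branch. In that case $\hat\zeta(r)\le1-r$ implies $\Phi'\le-g'<0$ on $(0,q_s)$, so the support of $\zeta$ is a single point. In any field, therefore, the complexity is extensive only in the replica symmetric phase.

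At $H=0$ we have $\Phi(0)=0$, and this single point is $q_s=0$. It is the minimizer precisely when $\xi(r)+r+\log(1-r)\le0$ for all $r\in[0,1)$, that is, for $T\ge T_g$. The plateau is then the largest root of

$$\tfrac12p\beta^2J^2q^{p-2}(1-q)=1,$$

or zero if there is no root. A root exists for $T\le T_c=J\sqrt{p(p-2)^{p-2}/[2(p-1)^{p-1}]}$. We conclude that

$$\Sigma=-\frac12\Big[\log(1-q)+q+\frac{q^2}{p(1-q)}\Big]\quad(T_g\le T\le T_c),\qquad\Sigma=0\quad\text{otherwise}.\tag{31}$$

At $T_c$ one has $q=(p-2)/(p-1)$, and $N\Sigma$ equals (1). This includes the case $p=3$, where the definition of Ref. [11] sees no components.

Between $T_g$ and $T_c$ we can write $-2\Sigma=\log(1-q)+q+\xi(q)$, which is stationary in $q$. Hence

$$T\frac{d\Sigma}{dT}=\frac12\beta^2J^2q^p>0 .\tag{32}$$

This is the part of the equilibrium specific heat per spin that is missed by the temperature derivative of the component entropy $s(q_d)$. It is extensive already in zero field. The comparison differs from the one in Ref. [3], where the weights of the components are held fixed.

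In the same temperature range a weak field leaves the system replica symmetric, with $q_s=h^2+O(h^4)$ and $g(q_s)=1+h^2+O(h^4)$. Eq. (8) then gives

$$\Sigma(T,H)=\Sigma(T,0)-\tfrac12q\beta^2H^2+O(H^4).\tag{33}$$

Two further remarks are in order. By the Markov property, $n$ snapshots spaced by $t$ have joint entropy $n\overline S(t)+\mathcal I(t)$. The theorem thus justifies, for these models, the identification of the complexity with the term that does not grow with $n$ [9]. Also, since $\mathcal I(t)$ decreases, the upper bound (30) extends to all times that diverge with $N$.

Our result concerns systems prepared in equilibrium. It does not cover the aging marginal branch to which Ref. [3] assigns a growing complexity. It does show that no such growth occurs in equilibrium, where (1) is the largest zero field value.

In conclusion, we have calculated the information that Langevin dynamics conserves in spherical spin glasses. For $N\to\infty$ followed by $t\to\infty$ we have proved the following:

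– In every phase and field, the mutual information per spin between past and future is the area (8).

– The system fills a region whose entropy is exactly the TAP entropy at the dynamical plateau, also when that plateau is marginal.

– The component of a typical configuration has Gibbs weight $e^{-N\Sigma}$, in the sense that the transition density exceeds the Gibbs density by the factor $e^{N\Sigma+o(N)}$.

– In the zero field $p$-spin model the information jumps from zero to $\mathcal I_c$ at $T_c$, decreases on cooling, and is subextensive for $T\le T_g$.

Spherical symmetry was used to obtain the closed equation (17) and the volume estimates (21) and (25). The log-concavity of the couplings given the trajectory does not depend on it, and may be useful for discrete spins as well.

---

[1] J. Jäckle, Phil. Mag. B **44** (1981) 533.

[2] R. G. Palmer, Adv. Phys. **31** (1982) 669.

[3] Th. M. Nieuwenhuizen, *Complexity as the driving force for dynamical glassy transitions*, cond-mat/9504059.

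[4] A. Crisanti and H.-J. Sommers, Z. Phys. B **87** (1992) 341.

[5] A. Crisanti, H. Horner and H.-J. Sommers, Z. Phys. B **92** (1993) 257.

[6] J. Kurchan, G. Parisi and M. A. Virasoro, J. Phys. I (France) **3** (1993) 1819; A. Crisanti and H.-J. Sommers, *ibid.* **5** (1995) 805.

[7] R. Monasson, Phys. Rev. Lett. **75** (1995) 2847; S. Franz and G. Parisi, J. Phys. I (France) **5** (1995) 1401.

[8] G. Biroli and J. Kurchan, Phys. Rev. E **64** (2001) 016101.

[9] I. Fraenkel, J. Kurchan and D. Levine, *Information and configurational entropy in glassy systems*, arXiv:2402.05081.

[10] A. Auffinger, G. Ben Arous and J. Černý, Comm. Pure Appl. Math. **66** (2013) 165; E. Subag, Ann. Probab. **45** (2017) 3385.

[11] G. Ben Arous and A. Jagannath, arXiv:2104.08299.

[12] A. El Alaoui, A. Montanari and M. Sellke, arXiv:2307.04659; A. Auffinger, A. El Alaoui and M. Sellke, arXiv:2506.02238.

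[13] T. Kim, arXiv:2608.14369.

[14] A. Dembo and E. Subag, arXiv:2503.23342.

[15] M. Talagrand, Probab. Theory Relat. Fields **134** (2006) 339, with Prop. 2.1 for the minimizer; W.-K. Chen, Electron. J. Probab. **18** (2013) no. 94.

[16] A. El Alaoui and A. Montanari, IEEE Trans. Inform. Theory **68** (2022) 7423.

[17] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Secs. 3.2, 4.7, 4.8 and 5.5–5.7.

[18] A. Dembo, A. Guionnet and C. Mazza, math/0609546.

[19] E. Subag, *Free energy landscapes in spherical spin glasses*, Duke Math. J. **173** (2024) 1291.

[20] E. Bolthausen, Commun. Math. Phys. **325** (2014) 333.

[21] E. Aras, K.-Y. Lee, A. Pananjady and T. A. Courtade, arXiv:1902.08582, which also discusses Efroimovich's inequality.

[22] T. J. Lyons and W. Zheng, Astérisque **157–158** (1988) 249.
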